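\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\E{\mathrm{E}}
\def\P{\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\clar}{clar}
\DeclareMathOperator{\efdr}{efdr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Local false discovery rates under the zero assumption:\\
asymmetric signals and the empirical null}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a symmetric signal observed in Gaussian noise, Xiang, Ignatiadis and McCullagh showed that the local false discovery rate under the zero density assumption is the posterior probability of an event called inactivity, whose chance given the signal $x$ and the observation $y$ is $\sech(xy)$. We remove the symmetry assumption. For every signal distribution, inactivity can be defined so that its chance lies between $e^{-|t|}$ and $(1+|t|)e^{-|t|}$, where $t$ is the signal times the suitably centered observation. Neither bound can be improved. Their sparse-limit theorem becomes a non-asymptotic inequality with optimal constants. We also address their question about Efron's empirical null. An exact analogue of the hyperbolic secant identity holds for all normal scale mixtures and for all sufficiently sparse mixtures of symmetric infinitely divisible distributions, with the universal sparse limit $(1+t^2/2)\sech t$ in place of $\sech t$. For general symmetric signals, no such analogue exists.
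\end{abstract}

\section{Introduction}

We work in the signal-plus-noise model
\begin{equation}\label{eq:model}
X\sim \P,\qquad Y\mid X\sim \mathrm{N}(X,1),
\end{equation}
in which only $Y$ is observed. Let $f$ be the density of $Y$ and $\phi$ the standard normal density. Local false discovery rates are computed from a two-groups decomposition \citep{efron2001}
\begin{equation}\label{eq:two-groups}
f=(1-\eta_1)\phi+\eta_1f_1,
\end{equation}
where $f_1$ is a continuous density. Write $\mathcal H$ for the set of $\eta_1\in[0,1]$ for which such a decomposition exists. In practice, an element of $\mathcal H$ is selected by the \emph{zero density assumption} $\eta_1f_1(0)=0$.

\citet*{xim}, henceforth XIM, determined what this choice says about the signal when $\P$ is symmetric. Their Theorem~2.2 states that $\mathcal H=[\rho_1,1]$ with $\rho_1=\E(1-e^{-X^2/2})$, and the zero density assumption selects the endpoint $\rho_1$. The resulting local false discovery rate, which they call the complementary local activity rate, satisfies
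\begin{equation}\label{eq:sech}
\clar(y):=\frac{(1-\rho_1)\phi(y)}{f(y)}=\E\{\sech(XY)\mid Y=y\}.
\end{equation}
The two groups are therefore labeled by an activity indicator $\A\in\{0,1\}$ with
\begin{equation}\label{eq:xim}
\P(\A=0\mid X,Y)=\sech(XY),\qquad \P(\A=0\mid X)=e^{-X^2/2}.
\end{equation}
Roughly, a signal is inactive when it is of order $1/|Y|$ or less. Their Theorem~5.3 makes this precise in the sparse limit of \citet{mp}.

XIM leave two cases without an interpretation. The first is asymmetry. By their Theorem~6.1, the zero density assumption can hold exactly when $\E(X\mid Y=0)=0$, in which case $\P$ is called \emph{compatible}. But the indicator that they construct for compatible asymmetric $\P$ is independent of $X$ given $Y$, so, as they point out, it does not indicate a small signal. The second is the empirical null of \citet{efron2004}. XIM close by asking whether it has an interpretation like~\eqref{eq:xim}. We treat both cases.

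\begin{itemize}[leftmargin=*]
\item Section~\ref{sec:activity} contains the main result, Theorem~\ref{thm:main}. For every $\P$, compatible or not, there are a center $y^*$ and an activity indicator such that
\[
e^{-|t|}\le \P(\A=0\mid X=x,Y=y)\le(1+|t|)e^{-|t|},\qquad t=x(y-y^*).
\]
The probability decreases as $x$ moves away from $0$ or $y$ moves away from $y^*$. It equals $\sech(xy)$ when $\P$ is symmetric.

\item In Section~\ref{sec:optimal} we show that both bounds are optimal. The second identity in~\eqref{eq:xim} cannot be retained in general, even up to a constant factor, and we characterize the compatible $\P$ for which it can.

\item Section~\ref{sec:interval} compares $\clar(y)$ with the posterior probability of a central interval. The bound has optimal constants and implies Theorem~5.3 of XIM, while requiring neither symmetry nor a sparse limit.

\item Section~\ref{sec:empirical} concerns the empirical null. It is a true component of $f$ whenever $\P$ is a mixture of symmetric infinitely divisible distributions. The question of XIM has a positive answer for normal scale mixtures and for sparse members of this larger class. Symmetry alone is not enough.
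\end{itemize}

All results concern population quantities, that is, the targets of existing estimators.

\section{Activity for an arbitrary signal distribution}\label{sec:activity}

\subsection{The extremal two-groups model}

Define
\[
h(y):=\frac{f(y)}{\phi(y)}=\int e^{xy-x^2/2}\,\P(\dd x),\qquad
\rho_0:=\inf_y h(y),\qquad \rho_1:=1-\rho_0 .
\]
A decomposition~\eqref{eq:two-groups} exists if and only if $f\ge(1-\eta_1)\phi$, so $\mathcal H=[\rho_1,1]$ for every $\P$. This much is standard \citep{gw,patra}. The local false discovery rate of the extremal decomposition is $\clar(y):=\rho_0/h(y)$.

Call $\P$ \emph{two-sided} if $\P(X>0)$ and $\P(X<0)$ are both positive. Then $h$ is strictly convex and tends to infinity in both directions, so it has a unique minimizer $y^*$, as in the proof of Theorem~6.1 of XIM. Compatibility means that $y^*=0$. The posterior distribution at $y^*$,
\[
w(\dd x):=\rho_0^{-1}e^{xy^*-x^2/2}\,\P(\dd x),
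\]
has exponential moments of all orders, and it has mean zero because $h'(y^*)=0$. Throughout, $z:=y-y^*$. Bayes' formula reads
\begin{equation}\label{eq:posterior}
\P(X\in\dd x\mid Y=y)=\clar(y)\,e^{xz}\,w(\dd x).
\end{equation}

If $\P$ is not two-sided, then $h$ is monotone, and dominated convergence gives $\rho_0=\P(X=0)$. In that case $\clar(y)=\P(X=0\mid Y=y)$ and we take $\A=1\{X\neq0\}$. The bounds displayed in the introduction then hold with $y^*$ infinite and the convention $0\cdot\infty=0$. It remains to consider two-sided $\P$.

\begin{definition}
An \emph{activity indicator} is a binary variable $\A$, jointly distributed with $(X,Y)$, such that $\P(\A=0)=\rho_0$ and $Y\mid\A=0\sim\mathrm N(0,1)$. Its \emph{kernel} is $k(x,y):=\P(\A=0\mid X=x,Y=y)$.
\end{definition}

The two requirements say that $\P(\A=0\mid Y)=\clar(Y)$. By~\eqref{eq:posterior}, a measurable function $k:\R^2\to[0,1]$ is the kernel of an activity indicator if and only if
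\begin{equation}\label{eq:kernel}
\int k(x,y)\,e^{xz}\,w(\dd x)=1\quad\text{for almost every }y.
\end{equation}

\subsection{A monotone activity indicator}

\begin{theorem}\label{thm:main}
Every two-sided signal distribution has an activity indicator whose kernel satisfies $\clar(y)=\E\{k(X,Y)\mid Y=y\}$ for all $y$ and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item With $t=x(y-y^*)$, we have $e^{-|t|}\le k(x,y)\le(1+|t|)e^{-|t|}$.
\item $k(x,y)$ is non-increasing as $x$ moves away from $0$, and as $y$ moves away from $y^*$, in either direction.
\item If $\P$ is symmetric, then $k(x,y)=\sech(xy)$ for $\P$-almost every $x$ and all $y$.
\item If $\P$ is compatible, then
\[
\tfrac12\,e^{-x^2/2}\le\P(\A=0\mid X=x)\le\Big(1+\frac{|x|}{\sqrt{2\pi}}\Big)e^{-x^2/2}.
\]
\end{enumerate}
\end{theorem}

The identity~\eqref{eq:sech} comes from pairing $x$ with $-x$. We instead pair positive and negative signals by matching quantiles of the measure $|x|\,w(\dd x)$. This pairing is the one used by \citet{skorokhod} and \citet{pinelis} to write a centered distribution as a mixture of centered two-point distributions.

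\begin{proof}
Since $w$ is centered, $m:=\int_{x>0}x\,w(\dd x)=\int_{x<0}|x|\,w(\dd x)>0$. Define probability measures on $(0,\infty)$ by
\[
\lambda_\pm(B):=m^{-1}\int 1\{\pm x\in B\}\,|x|\,w(\dd x).
\]
Let $F_\pm$ be their distribution functions, and let $Q_\pm(p):=\inf\{s\ge0:F_\pm(s)\ge p\}\in[0,\infty]$. For $s>0$ and $r\in(0,1)$, put
\[
b_\pm(s,r):=Q_\mp\big(F_\pm(s-)+r\lambda_\pm\{s\}\big),
\]
which is non-decreasing in $s$. Suppose that $S\sim\lambda_\pm$ and that $R$ is an independent uniform variable on $(0,1)$. Then $F_\pm(S-)+R\lambda_\pm\{S\}$ is uniform, and $Q_\pm$ maps it back to $S$ almost surely \citep{ruschendorf}. Hence $b_\pm(S,R)\sim\lambda_\mp$, and $b_\pm(S,R)=S$ almost surely when $\lambda_+=\lambda_-$.

For $s,u\ge0$ and $b\in[0,\infty]$, let
\[
K(s,b,u):=e^{-su}\Big\{1+s\,\frac{\tanh(bu)}{b}\Big\},
\]
where $\tanh(bu)/b$ is read as $u$ at $b=0$ and as $0$ at $b=\infty$. Note that $K(s,s,u)=\sech(su)$. Define
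\[
k(x,y):=\begin{cases}
\sech(xz),& xz\le0,\\[2pt]
\displaystyle\int_0^1K\big(|x|,\,b_{\sgn x}(|x|,r),\,|z|\big)\,\dd r,& xz>0.
\end{cases}
\]
Since $0\le\tanh(bu)/b\le u$, property (a) holds in both cases. In particular, $0\le k\le1$.

We check~\eqref{eq:kernel} for every $z>0$. The case $z<0$ follows by reflection, and $z=0$ is trivial. Using $e^t\sech t=1+\tanh t$,
\begin{align*}
\int_{x>0}\{k(x,y)e^{xz}-1\}\,w(\dd x)
&=m\int\!\!\int_0^1\frac{\tanh\{b_+(s,r)z\}}{b_+(s,r)}\,\dd r\,\lambda_+(\dd s)
=m\int\frac{\tanh(bz)}{b}\,\lambda_-(\dd b)\\
&=\int_{x<0}\tanh(|x|z)\,w(\dd x)
=\int_{x<0}\{1-k(x,y)e^{xz}\}\,w(\dd x).
\end{align*}
Together with $k(0,y)=1$, this is~\eqref{eq:kernel}.

For (b), write $c=\tanh(bu)/b$, which lies in $[0,u]$ and is non-increasing in $b$. Also $0\le\partial_uc\le1$. Thus $K$ is non-increasing in $b$, and
\[
\partial_sK=e^{-su}(c-u-suc)\le0,\qquad
\partial_uK=se^{-su}(\partial_uc-1-sc)\le0 .
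\]
As $b_\pm(s,r)$ is non-decreasing in $s$, (b) follows.

If $\P$ is symmetric, then $y^*=0$ and $\lambda_+=\lambda_-$. So $b_{\sgn x}(|x|,r)=|x|$ for $\P$-almost every $x\ne0$ and almost every $r$, which gives (c).

Finally, for any kernel,
\begin{equation}\label{eq:q}
\P(\A=0\mid X=x)=e^{-x^2/2}q(x),\qquad q(x):=\int k(x,y)e^{xy}\phi(y)\,\dd y.
\end{equation}
When $y^*=0$, our kernel satisfies $1\{xy\ge0\}\le k(x,y)e^{xy}\le1+(xy)_+$. Integrating against $\phi$ gives (d).
\end{proof}

Property (a) can be stated in terms of events. Let $U$ be uniform on $(0,1)$ and independent of $(X,Y)$, and set $\A=1\{U>k(X,Y)\}$. Define $\Gamma_1,\Gamma_2>0$ by $e^{-\Gamma_1}=(1+\Gamma_2)e^{-\Gamma_2}=U$. These are gamma variables with shapes and means $1$ and $2$, independent of $(X,Y)$, and
\begin{equation}\label{eq:events}
\Big\{|X|\le\frac{\Gamma_1}{|Y-y^*|}\Big\}\;\subset\;\{\A=0\}\;\subset\;\Big\{|X|\le\frac{\Gamma_2}{|Y-y^*|}\Big\}.
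\end{equation}
Thus inactivity means that the signal is of order $1/|Y-y^*|$ or less, whatever the shape or the sparsity of $\P$.

\section{Optimality of the bounds}\label{sec:optimal}

One might hope to keep~\eqref{eq:xim} intact, with a kernel that is free of $\P$ and with $\P(\A=0\mid X)=e^{-X^2/2}$. Neither is possible. The next result applies to all activity indicators, monotone or not.

\begin{theorem}\label{thm:optimal}
Suppose that every compatible two-sided $\P$ has an activity indicator satisfying one fixed inequality from the list below, almost surely. Then the corresponding conclusion holds.
\begin{enumerate}[label=(\roman*)]
\item If $k(X,Y)\ge g(|XY|)$, then $g(t)\le e^{-t}$ for almost every $t>0$.
\item If $k(X,Y)\le g(|XY|)$, then $g(t)\ge(1+t)e^{-t}$ for almost every $t>0$.
\item If $\P(\A=0\mid X)\ge c\,e^{-X^2/2}$, then $c\le1/2$.
\item If $\P(\A=0\mid X)\le(c'+c|X|)e^{-X^2/2}$, then $c\ge1/\sqrt{2\pi}$.
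\end{enumerate}
\end{theorem}

\begin{proof}
For $a,b>0$, let
\begin{equation}\label{eq:two-point}
w_{a,b}:=\frac{b\,\delta_a+a\,\delta_{-b}}{a+b},\qquad \P_{a,b}(\dd x)\propto e^{x^2/2}\,w_{a,b}(\dd x).
\end{equation}
Then $\P_{a,b}$ has $y^*=0$ and $w=w_{a,b}$. By~\eqref{eq:kernel}, each of its kernels satisfies
\begin{equation}\label{eq:balance}
b\,k(a,y)e^{ay}+a\,k(-b,y)e^{-by}=a+b
\end{equation}
for almost every $y$. Take $a=1$. As $0\le k(-b,y)\le1$,
\[
1+\frac{1-e^{-by}}{b}\le k(1,y)e^{y}\le1+\frac1b .
\]
Letting $b\to\infty$ along a sequence proves (i), and letting $b\to0$ proves (ii).

In the notation of~\eqref{eq:q}, equation~\eqref{eq:balance} gives $q(a)\le\int\min(e^{ay},1+a/b)\phi(y)\,\dd y$. This bound tends to $1/2$ when $b\to\infty$ and then $a\to\infty$, which proves (iii). Equation~\eqref{eq:balance} and $k(a,y)\le1$ also give
\[
k(-b,y)e^{-by}\ge\{1+b(1-e^{ay})/a\}_+ .
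\]
By Fatou's lemma, $\liminf_{a\to0}q(-b)\ge\int(1-by)_+\phi(y)\,\dd y\ge b/\sqrt{2\pi}$. Since $b$ is arbitrary, (iv) follows.
\end{proof}

Part (iv) rules out $\P(\A=0\mid X)=e^{-X^2/2}$ as a general identity. Whether it is attainable for a given $\P$ is decided by the probabilities of rectangles. The proof is in Appendix~\ref{app:marginal}.

\begin{proposition}\label{prop:marginal}
Let $\P$ be compatible and two-sided, and let $G=\mathrm N(0,1)$. An activity indicator with $\P(\A=0\mid X)=e^{-X^2/2}$ exists if and only if
\begin{equation}\label{eq:rectangle}
\P(X\in B,\,Y\in C)\ge\rho_0\{w(B)+G(C)-1\}
\end{equation}
for all open intervals $B$ and $C$, bounded or not.
\end{proposition}

\section{Central intervals without a sparse limit}\label{sec:interval}

When the signal is sparse, the random thresholds in~\eqref{eq:events} may be replaced by any fixed constant $\gamma$. The error in doing so is controlled by $\rho_1$ and $z$ alone.

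\begin{theorem}\label{thm:interval}
Let $\P$ be two-sided and let $v:=\Var(X\mid Y=y^*)$. Then $v\le2\log(1/\rho_0)$, and for all $y\in\R$ and $\gamma>0$,
\begin{equation}\label{eq:interval}
-\frac{1+\gamma}{\gamma^2}\,vz^2\;\le\;\frac{\P(|Xz|<\gamma\mid Y=y)}{\clar(y)}-1\;\le\;\frac{e^\gamma-1-\gamma}{\gamma^2}\,vz^2 .
\end{equation}
For each $\gamma$, both constants are optimal, even if $v$ is replaced by $2\log(1/\rho_0)$.
\end{theorem}

\begin{proof}
Jensen's inequality gives $1/\rho_0=\int e^{x^2/2-xy^*}w(\dd x)\ge e^{v/2}$. Let $c_-=(1+\gamma)/\gamma^2$ and $c_+=(e^\gamma-1-\gamma)/\gamma^2$. For all real $t$,
\[
1+t-c_-t^2\le e^t\,1\{|t|<\gamma\}\le1+t+c_+t^2 .
\]
For $|t|<\gamma$, this holds because $(e^t-1-t)/t^2=\int_0^1(1-s)e^{st}\,\dd s$ is positive and increasing. For $|t|\ge\gamma$, it holds because $1+|t|\le c_-t^2$ and $c_+\ge1/2$. Put $t=xz$ and integrate against $w$. The linear term vanishes, and by~\eqref{eq:posterior} the middle term becomes the ratio in~\eqref{eq:interval}.

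For optimality, take $\P_{a,b}$ from~\eqref{eq:two-point} and $y=t/a$ with $t>0$. As $b\to0$, the middle expression $D$ in~\eqref{eq:interval} satisfies
\[
D=\frac ba\big(e^t1\{t<\gamma\}-1-t\big)+O(b^2),\qquad\text{while}\qquad
\log(1/\rho_0)=\frac ba\big(e^{a^2/2}-1\big)+O(b^2).
\]
Letting $b\to0$ and then $a\to0$, we get $D/\{2y^2\log(1/\rho_0)\}\to(e^t1\{t<\gamma\}-1-t)/t^2$. This limit equals $-c_-$ at $t=\gamma$ and tends to $c_+$ as $t\uparrow\gamma$.
\end{proof}

The ratio in~\eqref{eq:interval} is therefore $1+O(\rho_1z^2)$, uniformly over two-sided $\P$ with $\rho_1\le1/2$. Theorem~5.3 of XIM asserts that it tends to one along a symmetric family with a sparse limit, when $|y|=o(\rho_1^{-1/2})$ and $h(y)-\rho_0$ is held fixed. Theorem~\ref{thm:interval} dispenses with symmetry, with the exceedance measure and with the last condition.

\section{Probabilistic interpretation of the empirical null}\label{sec:empirical}

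The empirical null of \citet{efron2004,efron2007} replaces $(1-\eta_1)\phi$ by the Gaussian curve whose logarithm agrees with $\log f$ to second order at the mode of $f$. In this section we translate $X$ and $Y$ so that the mode is at $0$, and we exclude the trivial case $\P=\delta_0$. Then $h'(0)=0$, so $\P$ is two-sided and compatible. In other words, centering at the mode makes every signal distribution compatible, although it does not make it symmetric.

Let $M(y):=\int e^{xy}w(\dd x)=1/\clar(y)$. Since $f(y)/f(0)=e^{-y^2/2}M(y)$, we have $(\log f)''(0)=v-1$. The empirical null is defined when $v<1$. It is $\mathrm N(0,\sigma^2)$ with $\sigma^2=1/(1-v)$, its weight is $\sigma\rho_0$, and its local false discovery rate is
\begin{equation}\label{eq:efdr}
\efdr(y):=\frac{f(0)\,e^{-y^2/(2\sigma^2)}}{f(y)}=\frac{e^{vy^2/2}}{M(y)}=e^{vy^2/2}\clar(y).
\end{equation}
Theorem~\ref{thm:interval} now gives an approximate interpretation for every $\P$:
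\[
\P(|Xy|<\gamma\mid Y=y)=\efdr(y)\{1+O(vy^2)\},
\]
with a constant that depends only on $\gamma$. The rest of the section concerns exact interpretations.

\subsection{Compatibility with the empirical null}

If $\efdr$ is to be a conditional probability, it must not exceed one. Equivalently, the weighted empirical null must be a component of $f$. Symmetry does not ensure this. Whenever $\P$ has bounded support, $\log M(y)=O(|y|)$ and $\efdr$ is unbounded.

Let $\mathcal I$ be the class of mixtures of infinitely divisible distributions that are symmetric about $0$, with $\delta_0$ itself removed. It contains the centered normal scale mixtures, among them the Cauchy, Student, Laplace and horseshoe distributions and their spike-and-slab versions. It also contains the symmetric compound Poisson distributions, which need not be unimodal.

\begin{theorem}\label{thm:compatible}
If $\P\in\mathcal I$, then $0$ is the unique mode of $f$, $v<1$, and
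\begin{equation}\label{eq:doubling}
M(2y)\ge M(y)^4,\qquad \efdr(y)\le1\qquad\text{for all }y.
\end{equation}
With $\mathrm N(0,s^2)$ as the null in~\eqref{eq:two-groups}, the zero density assumption can hold if and only if $s\le\sigma$. For each such $s$, the permissible values of $\eta_1$ form the interval $[\,1-s\,\E e^{-X^2/2},\,1\,]$.
\end{theorem}

The case $s=1$ is Theorem~2.2 of XIM for this class, and Efron's choice $s=\sigma$ is the widest null to which that theorem extends. The first inequality in~\eqref{eq:doubling} is a real-line form of an inequality of \citet{rsd} for Gaussians on lattices, which \citet{price} carried over to random walks on finite abelian groups. We prove it directly by the sum-and-difference device of \citet{ginibre}.

\begin{proof}
First let $\P$ be symmetric and infinitely divisible. The Fourier transform of $f$ is
\[
\hat f(\xi)=\exp\Big\{-c\xi^2/2-\int(1-\cos \xi x)\,\Pi(\dd x)\Big\},
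\]
with $c\ge1$ and a L\'evy measure $\Pi$. From $\cos(\alpha+\beta)+\cos(\alpha-\beta)=2\cos\alpha\cos\beta$ we obtain
\[
\hat f(\xi+\zeta)\hat f(\xi-\zeta)=\hat f(\xi)^2\hat f(\zeta)^2\exp\Big\{2\int(1-\cos \xi x)(1-\cos \zeta x)\,\Pi(\dd x)\Big\}.
\]
The exponent is a positive semidefinite kernel in $(\xi,\zeta)$. By the Schur product theorem, so is the whole expression, which is also continuous and integrable. Fourier inversion gives
\[
f(\alpha+\beta)f(\alpha-\beta)=\frac1{2\pi^2}\iint e^{2i\alpha \xi}e^{-2i\beta \zeta}\,\hat f(\xi+\zeta)\hat f(\xi-\zeta)\,\dd \xi\,\dd \zeta,
\]
so the left side is positive semidefinite in $(\alpha,\beta)$. The Cauchy--Schwarz inequality at $(\alpha,\beta)=(y,0)$ gives $f(y)^4\le f(2y)f(0)^3$. Thus $g:=f/f(0)$ satisfies $g(2y)\ge g(y)^4$.

For a mixture, $g$ is a weighted average of the corresponding functions of the components, so the inequality persists by Jensen's inequality. It is equivalent to $M(2y)\ge M(y)^4$. Iterating,
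\[
\log M(y)\ge4^j\log M(2^{-j}y)\to vy^2/2\qquad(j\to\infty),
\]
so $\efdr\le1$. Since $\hat f$ is even and strictly positive, $0$ is the unique mode and $f''(0)<0$.

With the null $\mathrm N(0,s^2)$, the zero density assumption can hold exactly when $f(y)\ge f(0)e^{-y^2/(2s^2)}$ for all $y$. We have proved this for $s\le\sigma$, and for $s>\sigma$ it fails near $0$. When it holds, the ratio of $f$ to the null density has its minimum at $0$, where it equals $s\,\E e^{-X^2/2}$.
\end{proof}

\subsection{A second hyperbolic secant identity}

For symmetric $\P$, let $m_{2n}:=\int x^{2n}w(\dd x)$, and define
\begin{equation}\label{eq:kappa}
c_n:=\frac{(2n-1)!!\,v^n}{m_{2n}},\qquad
\kappa(t):=\sech(t)\sum_{n\ge0}c_n\frac{t^{2n}}{(2n)!}.
\end{equation}
Here $c_0=c_1=1$, and the series is entire because $m_{2n}\ge v^n$.

Following \citet{mp}, a symmetric family $\P_\nu$ has a \emph{sparse limit} with exceedance measure $\mathrm H$ if, as $\nu\to0$, we have $\rho_1\to0$ and
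\[
\rho_1^{-1}\int g\,\dd\P_\nu\to\int g\,\dd\mathrm H<\infty
\]
for every continuous $g$ such that $g(x)$ and $g(x)/x^2$ are bounded. In particular, $\int(1-e^{-x^2/2})\,\mathrm H(\dd x)=1$.

\begin{theorem}\label{thm:empirical}
Let $\P$ be symmetric, with the mode of $f$ at $0$ and $0<v<1$.
\begin{enumerate}[label=(\alph*)]
\item For all $y$,
\begin{equation}\label{eq:second}
\efdr(y)=\E\{\kappa(XY)\mid Y=y\}.
\end{equation}
Any bounded, even, real-analytic function with this property equals $\kappa$.
\item If $\P$ is a centered normal scale mixture, then $1=c_1\ge c_2\ge\cdots$. The function $\kappa$ takes values in $(0,1]$ and is non-increasing in $|t|$. It tends to zero exponentially unless $\P$ is normal.
\item Let $\P_\nu\in\mathcal I$ have a sparse limit. There is $\varepsilon=O(\rho_1^{1/3})$ such that, for all small $\nu$, we have $c_n\le\varepsilon^{n-1}$ for every $n\ge1$. Consequently $0<\kappa\le1$, and
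\[
0\le\kappa(t)-(1+t^2/2)\sech t\le\varepsilon\qquad\text{for all }t.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:empirical}. In cases (b) and (c), the empirical null has its own activity indicator $\A'$, with $\P(\A'=0\mid X,Y)=\kappa(XY)$. To compare it with $\A$, introduce a count $N$ with
\begin{equation}\label{eq:N}
\P(N=n\mid X,Y)=\sech(XY)\frac{(XY)^{2n}}{(2n)!},\qquad n=0,1,\dots.
\end{equation}
Integrating out $Y$ shows that $N\mid X\sim\mathrm{Poisson}(X^2/2)$. It is the classical Poisson index of the noncentral chi-squared variable $Y^2$. The indicator of XIM is $\A=1\{N\ge1\}$. The empirical null instead declares a site inactive with probability $c_N$, so it absorbs every site with $N=1$. By (c), in the sparse limit it absorbs a vanishing fraction of the sites with $N\ge2$. The counterpart of~\eqref{eq:xim} is thus
\[
\P(\A'=0\mid X,Y)\to\Big(1+\frac{X^2Y^2}2\Big)\sech(XY),\qquad
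\P(\A'=0\mid X)\to\Big(1+\frac{X^2}2\Big)e^{-X^2/2},
\]
uniformly, and these limits do not depend on $\mathrm H$.

It is natural to ask whether $\efdr\le1$ is by itself enough for an interpretation of this kind. It is not, even if arbitrary measurable functions of $XY$ are allowed. The example is a periodic perturbation of a normal distribution, of the type studied by \citet{bcg}.

\begin{example}\label{ex:periodic}
Let $\P$ have density proportional to
\[
\phi(x)\Big\{1+\tfrac1{40}\big(\tfrac32-2e\cos2x+\tfrac12e^4\cos4x\big)\Big\},
\]
which is even and strictly positive. The mean of $e^{xy}\cos(2jx)$ under $\mathrm N(0,1/2)$ is $e^{y^2/4-j^2}\cos(jy)$, and therefore
\[
M(y)=e^{y^2/4}\{1+(1-\cos y)^2/40\}.
\]
Hence $v=1/2$, and $0$ is the unique mode of $f$ because $(1-\cos y)^2\le y^2$. By~\eqref{eq:efdr},
\[
\efdr(y)=\{1+(1-\cos y)^2/40\}^{-1}\le1 .
\]
Suppose that~\eqref{eq:second} held with some Borel function $\tilde\kappa:\R\to[0,1]$ in place of $\kappa$. Then $\efdr(2\pi)=1$ would force $\tilde\kappa=1$ almost everywhere, which contradicts $\efdr(\pi)<1$.
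\end{example}

\section{Discussion}

\paragraph*{On incompatible signal distributions:} Estimators that impose the zero density assumption at the origin target $h(0)/h(y)$. This equals $\clar(y)$ when $\P$ is compatible. For other two-sided $\P$, the inequalities $\rho_0\le h(0)\le1$ place it between $\clar(y)$ and $\clar(y)/(1-\rho_1)$. The interpretation~\eqref{eq:events} therefore applies to these estimators up to a factor $1-\rho_1$. Although the kernel in Theorem~\ref{thm:main} depends on $\P$, its bounds involve $\P$ only through $y^*$, the minimizer of $f/\phi$.

\paragraph*{On vector signals:} The bounds of Theorem~\ref{thm:main}(a) hold in every dimension, with an inner product in place of $x(y-y^*)$, once the inactive signals are confined to a suitable subspace. See Appendix~\ref{app:vector}.

\paragraph*{Further connections to related work:} \citet{xfisw} extend the clar and its activity indicator to a two-groups model with an unknown symmetric null. That model has no signal-plus-noise structure, so the size of an inactive signal is not at issue there. \citet{caijin} and \citet{kotekal} obtain optimal rates for estimating a null distribution that is specified as part of the model. Section~\ref{sec:empirical} asks instead what central matching means when only~\eqref{eq:model} is assumed.

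\medskip
One question remains. By Theorem~\ref{thm:empirical}(a), the empirical null of a symmetric $\P$ has an even analytic kernel in $XY$ exactly when $\kappa\le1$. Parts (b) and (c) give sufficient conditions, and Example~\ref{ex:periodic} shows that some condition is needed. We do not have a structural description of all $\P$ for which $\kappa\le1$.

\appendix
\section{Appendix}

\subsection{Proof of the rectangle criterion}\label{app:marginal}

For arbitrary Borel sets, \eqref{eq:rectangle} is the criterion of \citet{kellerer} and \citet{strassen} for a coupling to exist below a given measure. We reduce it to intervals and include its short proof.

\begin{proof}[Proof of Proposition~\ref{prop:marginal}]
The law of $(X,Y)$ is $\rho_0\Lambda$, where $\Lambda(\dd x,\dd y):=e^{xy}w(\dd x)G(\dd y)$. By~\eqref{eq:kernel} and~\eqref{eq:q}, we seek $0\le k\le1$ such that the measure $k\Lambda$ has marginals $w$ and $G$. Put
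\[
\Delta(B,C):=\Lambda(B\times C)-w(B)-G(C)+1 .
\]
If such a $k$ exists, then $\Lambda(B\times C)\ge(k\Lambda)(B\times C)\ge w(B)+G(C)-1$, so $\Delta\ge0$.

Conversely, assume that $\Delta\ge0$ on open intervals. It is automatically non-negative when either set is empty. For Borel sets $B$ and $C$,
\[
\Delta(B,C)=1-w(B)+\int_C\Big\{\int_Be^{xy}w(\dd x)-1\Big\}G(\dd y).
\]
For fixed $B$, this is minimized by $C'=\{y:\int_Be^{xy}w(\dd x)<1\}$. By convexity and continuity, $C'$ is an open interval or empty. In the same way, $\Delta(\cdot,C')$ is minimized by $B'=\{x:\int_{C'}e^{xy}G(\dd y)<1\}$, again an open interval or empty. Hence $\Delta(B,C)\ge\Delta(B',C')\ge0$.

The map that sends $k\in L^\infty(\Lambda)$ to the pair of marginal densities of $k\Lambda$ in $L^1(w)\times L^1(G)$ is weak$^*$-to-weak continuous. The image of $\{0\le k\le1\}$ is therefore convex and weakly compact. If it omits $(1,1)$, the Hahn--Banach theorem provides bounded Borel functions $g_1,g_2$ with
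\[
\int g_1\,\dd w+\int g_2\,\dd G>\int\{g_1(x)+g_2(y)\}_+\,\dd\Lambda .
\]
Let $L$ bound $|g_1|$ and $|g_2|$, and put $B_s=\{g_1>s\}$ and $C_s=\{g_2>-s\}$. The right side equals
\[
\int_{-L}^L\Lambda(B_s\times C_s)\,\dd s\ge\int_{-L}^L\{w(B_s)+G(C_s)-1\}\,\dd s=\int g_1\,\dd w+\int g_2\,\dd G,
\]
which is a contradiction.
\end{proof}

\subsection{Proofs for the empirical null}\label{app:empirical}

\begin{proof}[Proof of Theorem~\ref{thm:empirical}(a)]
By~\eqref{eq:posterior}, \eqref{eq:efdr} and the symmetry of $w$, an even function $\tilde\kappa$ satisfies~\eqref{eq:second} if and only if $g:=\tilde\kappa\cdot\cosh$ satisfies
\begin{equation}\label{eq:g}
\int g(xy)\,w(\dd x)=e^{vy^2/2}\qquad\text{for all }y.
\end{equation}
For $\tilde\kappa=\kappa$, the left side is $\sum_nc_nm_{2n}y^{2n}/(2n)!=\sum_n(vy^2/2)^n/n!$, as required.

Now let $\tilde\kappa$ be a bounded, even, real-analytic solution, and let $\sum_jg_jt^{2j}$ be the Taylor series of $g$ at $0$. For each $n$ there is $C_n$ such that
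\[
\Big|g(t)-\sum_{j\le n}g_jt^{2j}\Big|\le C_nt^{2n+2}\cosh t\qquad\text{for all }t.
\]
This follows from Taylor's theorem for $|t|\le1$, and from the boundedness of $\tilde\kappa$ for $|t|>1$. So the left side of~\eqref{eq:g} is $\sum_{j\le n}g_jm_{2j}y^{2j}+O(y^{2n+2})$ as $y\to0$. Comparing coefficients gives $g_j=c_j/(2j)!$ for all $j$, and $\tilde\kappa=\kappa$ by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:empirical}(b)]
Multiplying $\mathrm N(0,\tau)$ by $e^{-x^2/2}$ gives a multiple of $\mathrm N(0,\tau/(1+\tau))$. Hence $w$ is a mixture of $\mathrm N(0,T)$ over a random variance $T\in[0,1)$, and $m_{2n}=(2n-1)!!\,\E T^n$. Thus $v=\E T$ and
\[
c_n=(\E T)^n/\E T^n .
\]
This is non-increasing in $n$ because $\E T^{n+1}\ge\E T\,\E T^n$. Let $N$ have the distribution~\eqref{eq:N} with $XY=t>0$. Then $\kappa(t)=\E c_N\in(0,1]$, and differentiation gives $t\kappa'(t)=2\operatorname{Cov}(c_N,N)\le0$.

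If $\P$ is not normal, then $T$ is not constant, so $p:=\P(T\ge s)>0$ for some $s>v$. It follows that $c_n\le p^{-1}(v/s)^n$, and so $\kappa(t)\le p^{-1}\cosh(t\sqrt{v/s})/\cosh t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:empirical}(c)]
Apply the definition of a sparse limit to $g(x)=x^{2j}e^{-x^2/2}$ for $j=1,2,3$. This shows that $v/\rho_1$, $m_4/\rho_1$ and $m_6/\rho_1$ have positive finite limits. Define $y_0>0$ by $M(y_0)=e$. Since $M(y_0)\ge m_6y_0^6/720$, we have $y_0=O(\rho_1^{-1/6})$. Therefore
\[
\varepsilon:=\max\{2y_0^2v^2/m_4,\;16e^2vy_0^4\}=O(\rho_1^{1/3}).
\]
Take $\nu$ so small that $\varepsilon\le\rho_0$. As $c_1=1$, we need only consider $n\ge2$.

Suppose first that $n<y_0^2$. Jensen's inequality for the probability measure $x^2w(\dd x)/v$ gives $m_{2n}\ge v(m_4/v)^{n-1}$. Since $(2n-1)!!\le(2n)^{n-1}$,
\[
c_n\le(2nv^2/m_4)^{n-1}\le\varepsilon^{n-1}.
\]

Suppose next that $n\ge y_0^2$. Choose $j\in\{1,2,4,8,\dots\}$ with $\sqrt n/(2y_0)<j\le\sqrt n/y_0$, and put
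\[
y:=jy_0\le\sqrt n,\qquad s:=\frac j{2y_0}>\frac{\sqrt n}{4y_0^2}.
\]
By~\eqref{eq:doubling}, $M(y)\ge e^{j^2}$. On the other hand, split $M(y)=\int\cosh(xy)\,w(\dd x)$ at $|x|=s$. The Cauchy--Schwarz inequality and $\cosh^2t\le\cosh2t$ give
\[
M(y)\le e^{j^2/2}+\{w(|x|>s)\,M(2y)\}^{1/2}.
\]
Now $e^{j^2}-e^{j^2/2}\ge e-\sqrt e>1$, and $M(2y)\le e^{2y^2}/\rho_0$ because $2xy-x^2/2\le2y^2$. Hence $w(|x|>s)\ge\rho_0e^{-2n}$, and
\[
m_{2n}\ge\rho_0e^{-2n}s^{2n}\ge\rho_0\Big(\frac n{16e^2y_0^4}\Big)^n .
\]
The arithmetic--geometric mean inequality gives $(2n-1)!!\le n^n$. Therefore $c_n\le\varepsilon^n/\rho_0\le\varepsilon^{n-1}$.

In both cases $c_n\le\varepsilon\le1$. Substituting this into~\eqref{eq:kappa}, with $c_0=c_1=1$, proves the claims about $\kappa$.
\end{proof}

\subsection{An extension to vector signals}\label{app:vector}

Let $X\sim\P$ on $\R^d$ and $Y\mid X\sim\mathrm N(X,I_d)$, and define $h$, $\rho_0$ and $\clar$ as before. If $\rho_0=0$, every site is active.

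\begin{proposition}
If $\rho_0>0$, there are a linear subspace $V$, a point $y^*\in V$ and a measurable function $\theta:\R^d\to[0,1]$ such that
\[
k(x,y):=1\{x\in V\}\,\{1+\theta(y)|t|\}\,e^{-|t|},\qquad t=\langle x,y-y^*\rangle,
\]
satisfies $\clar(y)=\E\{k(X,Y)\mid Y=y\}$ for all $y$.
\end{proposition}

\begin{proof}
For a subspace $V$, put $h_V(y):=\int_Ve^{\langle x,y\rangle-|x|^2/2}\,\P(\dd x)$, which depends only on the projection of $y$ onto $V$. Choose $V$ of least dimension subject to $\inf h_V=\rho_0$.

Suppose that a unit vector $u\in V$ has $\P(X\in V,\langle X,u\rangle>0)=0$. Then $h_V(y+su)$ decreases to $h_{V\cap u^\perp}(y)$ as $s\to\infty$, so $\inf h_{V\cap u^\perp}=\rho_0$. This contradicts the choice of $V$. Hence the convex function $h_V$ tends to infinity along every ray in $V$, and it attains its minimum at some $y^*\in V$. The measure
\[
w(\dd x):=\rho_0^{-1}1\{x\in V\}\,e^{\langle x,y^*\rangle-|x|^2/2}\,\P(\dd x)
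\]
is then a centered probability measure, and the required identity is $\int\{1+\theta(y)|t|\}e^{t-|t|}\,w(\dd x)=1$.

This integral is affine in $\theta(y)$, with coefficients that are continuous in $y$. At $\theta(y)=0$ it is at most one. At $\theta(y)=1$ it is at least one, because $(1+|t|)e^{t-|t|}\ge1+t$. The last inequality is an equality for $t\ge0$, and for $t<0$ its left side is at least $e^t\sech t=1+\tanh t\ge1+t$. We take $\theta(y)$ to be the smallest solution in $[0,1]$.
\end{proof}

\end{document}
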